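\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\veps}{\varepsilon}
\newcommand{\bbE}{\mathbf{E}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\avg}{avg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Merging cards under general shuffles]{A central limit theorem for merging cards under general shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shuffle a deck of $n$ numbered cards, merge every run of consecutive numbers into a single card, and repeat until one card remains. When each shuffle is a uniformly random permutation, Chern, Jiu and Simonelli showed that the number $X_n$ of rounds is asymptotically normal. In this paper, we prove asymptotic normality, with convergence of all moments, for every shuffle that is consistent under the deletion of a random card and mixes uniformly in subpolynomial time. For such shuffles the size of the deck is in general not a Markov chain. The mean of $X_n$ is governed by the meeting time of two cards. For the ordinary riffle shuffle, $(X_n-2n)/(2\sqrt n)$ tends to a standard normal variable.
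\end{abstract}

\maketitle

\section{Introduction}

Take cards numbered $1,\ldots,n$ in uniformly random order. A \emph{block} is a maximal run of cards $i,i+1,\ldots,j$ lying next to each other in this order. In the first round we merge each block into one card and renumber the cards, keeping their relative order. In every later round we shuffle the current deck by some prescribed method and merge again. For example, the deck $(4,5,1,7,3,8,2,6)$ becomes $(4,1,6,3,7,2,5)$ in the first round. Cutting it into $(4,1,6)$ and $(3,7,2,5)$ and riffling may give $(3,4,1,6,7,2,5)$, which merges to $(3,1,5,2,4)$. Let $X_n$ be the number of rounds after which a single card remains.

Rao et al.~\cite{Rao} proposed this process, with a uniformly random permutation as the shuffle, as a model for the bonding of molecules. They showed that $\bbE[X_n]\sim n$, and their simulations suggested a normal limit. Chern, Jiu and Simonelli \cite{CJS} confirmed this. By finding the asymptotics of every central moment, they proved that
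\begin{align}\label{eq:CJS}
\frac{X_n-n}{\sqrt n}\stackrel{w}{\longrightarrow}Z,
\end{align}
where $Z$ is a standard normal variable. A uniform permutation erases the order of the deck, so the number of cards is a decreasing Markov chain. The recurrences of \cite{CJS,Rao} depend on this, and so do the general limit theorems for absorption times in \cite{AM,VY}.

A physical shuffle erases much less. The standard model is the Gilbert--Shannon--Reeds riffle shuffle, in which the deck is cut binomially and the two packets are interleaved uniformly. It takes order $\log n$ riffles to mix $n$ cards \cite{BD}. Merges occur every few rounds, and each of them shifts all the cards below it. Thus the deck has no time to reach equilibrium between merges, and its size is not a Markov chain. We show that the normal limit persists.

\begin{theorem}\label{th:riffle}
For the Gilbert--Shannon--Reeds riffle shuffle, as $n\to+\infty$,
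\begin{align*}
\frac{X_n-2n}{2\sqrt n}\stackrel{w}{\longrightarrow}Z,
\end{align*}
with convergence of all moments.
\end{theorem}

This is a special case of a general theorem, for which we need some notation. A \emph{shuffle} is a sequence of probability laws $Q_k$ on the symmetric groups $S_k$. A permutation $\pi$ moves the card in position $y$ to position $\pi(y)$.

\begin{itemize}[leftmargin=*,itemsep=6pt]
\item The shuffle is \emph{consistent} if deleting a uniformly chosen entry from a permutation with law $Q_k$ leaves a pattern with law $Q_{k-1}$. By \cite[Section 2]{BBFGMP}, the consistent shuffles are exactly those of the following form. Draw a possibly random \emph{permuton} $\mu$, that is, a probability measure on $[0,1]^2$ with uniform marginals. Then draw $k$ independent points $(U_i,V_i)$ from $\mu$, and let $\pi$ send the rank of $U_i$ to the rank of $V_i$. The permuton is drawn afresh for each shuffle.

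\item The \emph{mixing time} $t_k$ is the least $s\ge1$ with the following property. With probability at least $\frac12$ over the permutons of $s$ shuffles, the conditional law of their product gives each element of $S_k$ a mass between $\frac1{2\,k!}$ and $\frac3{2\,k!}$. For deterministic $\mu$ this is the usual uniform mixing time.

\item The \emph{meeting time} $h_k$ is the expected number of shuffles, starting from a uniform deck of $k$ cards and without any merging, until card $2$ immediately follows card $1$.

\item Let $B_k$ be the fraction of $y\in\{1,\ldots,k-1\}$ with $\pi(y+1)\ne\pi(y)+1$, where $\pi$ has law $Q_k$. It is the fraction of adjacencies broken by one shuffle. Put $\beta_k:=\bbE[B_k]$.

\item The shuffle has \emph{rare returns} with exponent $\delta\in(0,\frac14]$ if a uniformly chosen adjacency has probability $O(k^{-1/2-\delta})$ of being broken by the first shuffle and restored within $k^\delta$ shuffles, again without any merging.
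\end{itemize}

\begin{theorem}\label{th:main}
Consider a consistent shuffle whose mixing times are finite and satisfy $t_k=k^{o(1)}$. Let $\veps>0$.
\begin{enumerate}[label=\textbf{(\roman*)},leftmargin=*,itemsep=6pt]
\item We have
\begin{align*}
\frac{X_n-\bbE[X_n]}{\sqrt{\Var[X_n]}}\stackrel{w}{\longrightarrow}Z,
\end{align*}
with convergence of all moments. Moreover,
\begin{gather*}
\bbE[X_n]=\sum_{k=2}^n\frac{h_k}{k}+O(n^{1/2+\veps}),\\
(1-o(1))\sum_{k=2}^n\frac{h_k^2}{k^2}\le\Var[X_n]\le n^{1+o(1)}.
\end{gather*}
\item If the shuffle has rare returns with exponent $\delta$, then
\begin{align*}
\bbE[X_n]=\sum_{k=2}^n\frac1{\beta_k}+O(n^{1/2-\delta+\veps}),\qquad
\Var[X_n]\sim\sum_{k=2}^n\frac{\beta_k+\Var[B_k]}{\beta_k^3}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:riffle} from Theorem \ref{th:main}]
Theorem \ref{th:piles} below shows that the riffle shuffle is consistent, has $t_k=O(\log k)$, and has rare returns with exponent $\frac15$. It also gives $\beta_k=\frac12+O(k^{-1+o(1)})$ and $\Var[B_k]\to0$. Hence $\bbE[X_n]=2n+o(\sqrt n)$ and $\Var[X_n]\sim4n$.
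\end{proof}

No regularity of $\mu$ is assumed in Theorem \ref{th:main}. It covers biased riffle shuffles, their inverses, shelf shuffling machines, and every permuton that dominates a positive multiple of Lebesgue measure. It also shows that \eqref{eq:CJS} holds unchanged for every permuton with a density bounded above and away from zero. Shuffles that are not consistent, such as the overhand shuffle, are outside its scope.

Meeting times play a similar role for coalescing random walks \cite{HLYZ,Oli}, and our formula for the mean is the one that Aldous's clumping heuristic \cite{Ald} would predict. The proof uses a martingale approximation in the spirit of Gordin \cite{Gor}. The difficulty is that a merge disturbs this approximation by about $n^{-1/2}$, so the total disturbance could be as large as the fluctuations of $X_n$. We overcome this by applying the approximation a second time, to the disturbance itself.

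The paper is organized as follows. Section \ref{sec:model} sets up the model and measures how deleting a card affects the motion of the others. Section \ref{sec:merges} shows that the merges are spread through the deck. Section \ref{sec:generic} evaluates a generic statistic summed over the rounds. Section \ref{sec:mean} contains the second approximation, which determines the mean value. Theorem \ref{th:main} is proved in Section \ref{sec:proof}, and its hypotheses are verified for concrete shuffles in Section \ref{sec:examples}.

\subsection*{Convention}

\begin{itemize}[leftmargin=*,itemsep=6pt]
\item The integer $n$ is large. The letters $c$ and $C$ denote positive constants that may change from line to line.
\item An event holds \emph{with overwhelming probability} if its complement has probability $O(n^{-M})$ for every $M$. For deterministic $b$, we write $Y\prec b$ or $Y=O_\prec(b)$ if, for each $\veps>0$, we have $|Y|\le n^\veps b$ with overwhelming probability. For deterministic $Y$ this means $|Y|\le n^{o(1)}b$. Such bounds are uniform in the deck size $k$.
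\item In Sections \ref{sec:model}--\ref{sec:proof} the shuffle is as in Theorem \ref{th:main}, and
\[
L:=\lceil\log^2n\rceil\max_{k\le n+1}t_k=n^{o(1)},\qquad k_*:=\lceil n^{1/4}\rceil .
\]
\end{itemize}

\section{The shuffling model and marked cards}\label{sec:model}

\subsection{The shuffling model}

Let $\Omega_k$ be the set of ordered pairs of distinct positions in a deck of $k$ cards. A pair of the form $(p,p+1)$ is \emph{closed}, and $A$ denotes the set of closed pairs. The \emph{links} of a deck are the $k-1$ pairs (position of card $i$, position of card $i+1$). A \emph{merge at $p$} discards a closed link $(p,p+1)$ and applies
\[
\partial_p(y):=y-\one\{y>p\}
\]
to the coordinates of all other links. This closes no new link, since each position starts at most one link and ends at most one. We perform the merges of a round one at a time, always choosing the smallest available $p$.

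Let $\tau_t$ and $\sigma_t$ be the decks in round $t$ before and after merging. Their sizes are $k_t$ and $k_{t+1}$. Thus $\tau_1$ is uniform, $\sigma_t$ has no closed link, and $\tau_{t+1}$ is a shuffle of $\sigma_t$. Let $T$ be the last round with $k_T>k_*$.

A \emph{state} is an element $x=(e_1,\ldots,e_r)$ of $\Omega_k^r$, where $r\in\{1,2\}$. The positions occurring in $x$ are \emph{marked}. They divide the other positions into \emph{gaps}. Deleting the card in an unmarked position $p$ turns $x$ into $\partial_px\in\Omega_{k-1}^r$. More generally, we write $x\setminus I$ for the result of deleting a set $I$ of unmarked positions.

We consider deterministic real functions $\phi$ on states of sizes $k_*/4\le k\le n+1$. Differences of such functions are considered only where all terms are defined, which removes a bounded number of the smallest sizes. Below its range a function is evaluated as zero. By Section \ref{sec:merges}, with overwhelming probability this last rule is never used.

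For a deck $\tau$, let $\Lambda\phi(\tau)$ be the sum of $\phi$ over all $r$-tuples of distinct links of $\tau$. Let $\langle\phi\rangle_k$ be its mean over a uniform deck of size $k$. Define
\begin{align*}
\|\phi\|:=\max_k\ \max_{I\subseteq\{1,\ldots,r\}}\ \max_{(e_i)_{i\notin I}}\ k^{-|I|}\sum_{(e_i)_{i\in I}}|\phi(e_1,\ldots,e_r)|.
\end{align*}
For $r=1$ this is the larger of $\max|\phi|$ and $\max_k k^{-1}\sum_{e\in\Omega_k}|\phi(e)|$. The norm is invariant under permutations of positions. It satisfies $\|\one_A\|\le1$ and $\|\phi\otimes\psi\|\le\|\phi\|\,\|\psi\|$.

Let $\phi^\sharp(x)$ be the maximum of $|\phi|$ over the states obtained from $x$ by at most two maps $\partial_p$. These states arise from $x$ by boundedly many fixed translations of the coordinates and of the size. Hence $\|\phi^\sharp\|\le C\|\phi\|$.

If $r=1$, all links lie in one orbit $O$ of $S_k$, and there are $n_O=k-1$ of them. If $r=2$, the tuples of distinct links lie in three orbits $O$, which contain $n_O=k-2$, $k-2$ and $(k-2)(k-3)$ of them. Writing $\avg_O$ for the uniform average on $O$, we obtain
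\begin{align}\label{eq:orbits}
\langle\phi\rangle_k=\sum_On_O\avg_O\phi,\qquad n_O\avg_O|\phi|\le C\|\phi\|.
\end{align}

\subsection{Shuffling without merges}

For a state $x$ of size $k$ and $\pi$ with law $Q_k$, put
\[
P\phi(x):=\bbE[\phi(\pi x)],\qquad K\phi(x):=\one\{x\text{ contains no closed pair}\}\,P\phi(x).
\]
Neither operator changes the size or increases $\|\cdot\|$.

Call $L$ successive permutons \emph{good} if, for every $k\le n+1$, the conditional law of the product of the corresponding shuffles is within a factor $1\pm n^{-10}$ of uniform. The maximal relative distance from uniform is submultiplicative under convolution, and no convolution increases it. So the definition of $t_k$ and Chernoff's bound show that $L$ permutons are good with overwhelming probability. For a state $x$ in an orbit $O$, it follows that
\begin{align}\label{eq:mix}
|P^L\phi(x)-\avg_O\phi|\le n^{-9}\avg_O|\phi|.
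\end{align}

Let $H\ge0$ be the first time at which a uniformly random pair, shuffled without merges, is closed. Then $h_k=\bbE[H]$ and $\bbP(H=s)\le1/k$. By mixing, $h_k\le2kL$ for all $2\le k\le n+1$. Define
\[
\kappa:=\sum_{s=0}^{L-1}K^s\one_A,\qquad \theta_k:=\langle K^L\one_A\rangle_k=(k-1)\,\bbP(H=L).
\]
Thus $\kappa(e)$ is the probability that $e$ is closed at some time before $L$, and $\|\kappa\|\le L$.

\begin{lemma}\label{le:kill}
For every deck $\tau$ of size $k$,
\begin{align}\label{eq:kill}
\big|\Lambda K^{2L}\phi(\tau)-\langle K^L\phi\rangle_k\big|\le \frac{C\|\phi\|}{k}\big(1+\Lambda\kappa(\tau)\big).
\end{align}
Moreover,
\begin{align}\label{eq:theta}
\frac1{3L}\le\theta_k\le1,\qquad \frac1{\theta_k}=\frac{h_k}k+O_\prec(k^{-1}).
\end{align}
\end{lemma}

\begin{proof}
Write $K^{2L}\phi=P^LK^L\phi-(P^L-K^L)K^L\phi$. On an orbit $O$, \eqref{eq:mix} gives $|K^L\phi|\le P^L|\phi|\le2\avg_O|\phi|$. The kernel $P^L-K^L$ is nonnegative and has mass at most $\sum_i\kappa(e_i)$ at $x=(e_1,\ldots,e_r)$. Hence
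\begin{align}\label{eq:kill-point}
\big|K^{2L}\phi(x)-\avg_OK^L\phi\big|\le\Big(n^{-9}+2\sum_i\kappa(e_i)\Big)\avg_O|\phi|.
\end{align}
Each link occurs in at most $Cn_O/k$ of the tuples in $O$. Summing and using \eqref{eq:orbits} proves \eqref{eq:kill}.

For $\phi=\one_A$, \eqref{eq:kill-point} says that $K^{2L}\one_A=\theta_k/(k-1)+O((n^{-9}+\kappa)/k)$. Apply $\sum_{s\ge0}K^s$ and average over $\Omega_k$. Since $\sum_s\bbP(s\le H<s+L)\le L$, we get
\[
\bbP(H\ge2L)=\frac{(h_k+1)\theta_k}{k-1}+O(L/k).
\]
The left-hand side is $1+O(L/k)$. Together with $h_k\le 2kL$, this yields \eqref{eq:theta}.
\end{proof}

\subsection{The effect of deleting cards}

For distinct unmarked positions $p$ and $q$, put
\begin{align*}
\nabla_p\phi(x)&:=\phi(x\setminus p)-\phi(x),\\
\nabla^2_{pq}\phi(x)&:=\phi(x\setminus\{p,q\})-\phi(x\setminus p)-\phi(x\setminus q)+\phi(x).
\end{align*}
These quantities depend on $p$ and $q$ only through their gaps. Let $|\nabla\phi|(x)$ and $|\nabla^2\phi|(x)$ be their Euclidean norms over $p$ and over $(p,q)$, respectively. Write $N_0(\phi)$, $N_1(\phi)$ and $N_2(\phi)$ for the norms $\|\cdot\|$ of $\phi$, $|\nabla\phi|$ and $|\nabla^2\phi|$, and set
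\[
\|\phi\|_j:=N_0(\phi)+\cdots+N_j(\phi).
\]
For example, $\|\one_A\|_2\le C$.

\begin{theorem}\label{th:smooth}
For $j\le2$ and $s\le2L$, we have $\|K^s\phi\|_j\prec\|\phi\|_j$.
\end{theorem}

\begin{proof}
Since $N_0(K\phi)\le N_0(\phi)$, it is enough to prove and iterate the inequalities
\begin{equation}\label{eq:one-step}
\begin{aligned}
N_1(K\phi)&\le N_1(\phi)+CL\,N_0(\phi),\\
N_2(K\phi)&\le N_2(\phi)+CL\,N_1(\phi)+CL^2N_0(\phi).
\end{aligned}
\end{equation}
We first prove them with $P$ in place of $K$. By convexity we may take $\mu$ deterministic.

Fix $x$, and let $g_a$ be the number of positions in its $a$-th gap. The $U$-coordinates of the marked cards divide $[0,1]$ into intervals of lengths $\ell=(\ell_a)$, with the Dirichlet density $k!\prod_a\ell_a^{g_a}/g_a!$. Given $\ell$, the points of the $a$-th gap form an independent sample of size $g_a$ from $\mu$, conditioned on the strip above the $a$-th interval. Attach these points to the positions of the gap in a uniformly random order. This gives a permutation $\tilde\pi$ with $\tilde\pi x=\pi x$, for which the points attached to different positions are independent given $\ell$.

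For a set $I$ of at most two unmarked positions, let
\[
F_I(\ell):=\bbE\big[\phi(\tilde\pi x\setminus\tilde\pi I)\,\big|\,\ell\big],
\]
and let $f_I$ be the Dirichlet density belonging to $x\setminus I$. Given $\ell$, dropping the points attached to $I$ leaves exactly the sample that is needed for $x\setminus I$. Therefore $P\phi(x\setminus I)=\int F_If_I$, and
\begin{align}
\nabla_pP\phi(x)&=\int(F_p-F_\emptyset)f_\emptyset+\int F_p(f_p-f_\emptyset),\label{eq:leib1}\\
\nabla_{pq}^2P\phi(x)&=\int(F_{pq}-F_p-F_q+F_\emptyset)f_\emptyset+\int(F_{pq}-F_p)(f_p-f_\emptyset)\label{eq:leib2}\\
&\quad+\int(F_{pq}-F_q)(f_q-f_\emptyset)+\int F_{pq}(f_{pq}-f_p-f_q+f_\emptyset).\notag
\end{align}
The map $\tilde\pi$ is a bijection between the unmarked positions of $x$ and those of $\tilde\pi x$. By Minkowski's inequality, the first terms in \eqref{eq:leib1} and \eqref{eq:leib2} thus have Euclidean norms at most $P|\nabla\phi|(x)$ and $P|\nabla^2\phi|(x)$.

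In the other terms we may restrict to the set where $|k\ell_a-g_a|\le L\sqrt{g_a}$ for all nonempty gaps. Indeed, under each $f_I$ the variable $\ell_a$ is distributed as a uniform order statistic. By Chernoff's bound the complement of this set has probability at most $e^{-cL}$, which is smaller than every power of $1/n$. If $p$ lies in gap $a$ and $q$ in gap $b$, then
\[
\frac{f_\emptyset}{f_p}=\frac{k\ell_a}{g_a},\qquad \frac{f_q}{f_{pq}}=\frac{(k-1)\ell_a}{g_a-\one\{a=b\}}.
\]
On our set we therefore have $|f_p-f_\emptyset|\le Lg_a^{-1/2}f_p$ and
\begin{align*}
\frac{f_{pq}-f_p-f_q+f_\emptyset}{f_{pq}}
&=\Big(1-\frac{f_q}{f_{pq}}\Big)\Big(1-\frac{f_p}{f_{pq}}\Big)+\frac{f_p}{f_{pq}}\Big(\frac{f_\emptyset}{f_p}-\frac{f_q}{f_{pq}}\Big)\\
&=O\big(L^2(g_ag_b)^{-1/2}\big).
\end{align*}
So the second term in \eqref{eq:leib1} is at most $Lg_a^{-1/2}P|\phi|(x\setminus p)$ in absolute value. The second term in \eqref{eq:leib2} has Euclidean norm over $q$ at most $Lg_a^{-1/2}P|\nabla\phi|(x\setminus p)$, and the third is symmetric to it. The last is at most $CL^2(g_ag_b)^{-1/2}P|\phi|(x\setminus\{p,q\})$. There are at most five gaps, and gap $a$ has $g_a$ positions. Up to the negligible terms, we conclude that
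\begin{align*}
|\nabla P\phi|&\le P|\nabla\phi|+CL\,(P|\phi|)^\sharp,\\
|\nabla^2P\phi|&\le P|\nabla^2\phi|+CL\,(P|\nabla\phi|)^\sharp+CL^2(P|\phi|)^\sharp.
\end{align*}
This proves \eqref{eq:one-step} for $P$.

It remains to multiply by the indicator in the definition of $K$. When at most two positions are deleted, only the neighbors of marked positions can affect this indicator, and there are at most eight of them. A difference in such a position is bounded by two terms of one lower order. Hence the multiplication increases $N_1$ by at most $CN_0$, and $N_2$ by at most $C(N_0+N_1)$. This gives \eqref{eq:one-step}.
\end{proof}

\begin{corollary}\label{coro:smooth}
Let $\Delta$ denote the difference operator in $k$. For $j\le2$,
\begin{align}\label{eq:mean-smooth}
\Delta^j\langle K^L\phi\rangle_k\prec k^{-j/2}\|\phi\|_j,\qquad \Delta^j\theta_k^{-1}\prec k^{-j/2}.
\end{align}
Consequently $\|\theta_k^{-1}\one_A\|_2\prec1$ and $\big\|\langle K^L\phi\rangle_k\,\theta_k^{-1}\one_A\big\|_1\prec\|\phi\|_1$.
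\end{corollary}

\begin{proof}
Deleting $j$ random unmarked positions from a uniform element of an orbit gives a uniform element of the corresponding orbit of size $k-j$. By the Cauchy--Schwarz inequality, $|\Delta^j\avg_O\psi|\le Ck^{-j/2}\avg_O|\nabla^j\psi|$ for every $\psi$. The first bound now follows from \eqref{eq:orbits} and Theorem \ref{th:smooth}. The second follows from the first and \eqref{eq:theta}. Finally, by the product rule, a sequence with $|\Delta^i\zeta_k|\le bk^{-i/2}$ for $i\le j$ satisfies $\|\zeta_k\one_A\|_j\le Cb$.
\end{proof}

\section{Estimates for the merges}\label{sec:merges}

Let $\psi(x,p)$ be a deterministic function of a state and a position. To a merge at $p$ we associate the sum of $\psi(x,p)$ over the $r$-tuples $x$ of distinct links other than $(p,p+1)$, in the deck just before that merge. Let $\Sigma(\psi)$ be the total over all merges in rounds $1,\ldots,T$.

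\begin{theorem}\label{th:apriori}
The following estimates hold.
\begin{enumerate}[label=\textbf{(\alph*)},leftmargin=*,itemsep=4pt]
\item We have $T\prec n$, $\ \sum_{t\le T}k_t^{-1}\prec1$ and $X_n-T\prec n^{1/4}$. Every moment of $X_n$ grows at most polynomially in $n$.
\item We have $\max_{t\le T+1}\big(\Lambda|\phi|(\tau_t)+\Lambda|\phi|(\sigma_t)\big)\prec\|\phi\|$.
\item If $\psi\ge0$, then $\Sigma(\psi)\prec\big\|\sum_p\psi(\cdot,p)\big\|$.
\end{enumerate}
\end{theorem}

A \emph{window} is the process started from a deck of size $m>k_*$, before merging, and run for $W:=\lfloor m/100\rfloor$ rounds. It is stopped early if the size reaches $\lceil m/2\rceil$. We first treat windows with a uniform initial deck, and then remove this assumption.

\subsection{A window with a uniform initial deck}

Turn the cards face down and name them by their initial positions. Regard the initial links as a hidden set $\mathcal L$ of pairs of names. A pair of current positions stands for the pair of names consisting of the last card of the first block and the first card of the second block. It is a link exactly when this pair of names lies in $\mathcal L$.

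In each round we sweep through the deck and \emph{test} whether $(p,p+1)$ is a link. If it is, we merge and test at $p$ again. Otherwise we pass to $p+1$. The \emph{record} consists of the shuffles and the outcomes of the tests so far. The next lemma is proved by a standard switching argument.

\begin{lemma}\label{le:spread}
At any moment of the window, condition on the record and on $F\subseteq\mathcal L$, where $F$ is a set of at most $m/5$ pairs of names. Then any current pair outside $F$ is a link with probability at most $16/m$.
\end{lemma}

\begin{proof}
Join the current blocks along $F$. This leaves $k\ge m/4$ blocks. Their hidden order is uniform among the orders in which no failed test appears as a succession. Each block has at most $W$ forbidden successors and at most $W$ forbidden predecessors. Add a dummy block without restrictions, so that the orders become cycles.

Take an admissible cycle containing a given arc $a\to a'$. Choose two other arcs $b\to b'$ and $d\to d'$, named so that the three arcs occur in this cyclic order. Replacing them by $a\to b'$, $d\to a'$ and $b\to d'$ produces another cycle. It is admissible for all but at most $3Wk$ of the $\binom k2$ choices. Each cycle arises in at most $k$ ways, since only the arc $b\to d'$ must be specified to undo the change. The required probability is thus at most
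\[
\frac{k}{\binom k2-3Wk}=\frac2{k-1-6W}\le\frac{16}m.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:window}
Fix $\veps\in(0,\frac12)$, and let $\psi\ge0$ and $b:=\|\sum_p\psi(\cdot,p)\|$. Except with probability $\exp(-n^c)$, where $c=c(\veps)$, the window has the following properties. It contains fewer than $m/4$ merges. We have $\Lambda|\phi|\le n^\veps\|\phi\|$ before and after the merging in each round. The contribution $\Sigma'$ of its merges to $\Sigma(\psi)$ is at most $n^\veps b$.
\end{lemma}

\begin{proof}
There are at most $mW$ tests. By Lemma \ref{le:spread}, the number of merges is dominated by a binomial variable with mean at most $0.16m$. This proves the first assertion.

Let $M:=\lceil n^{\veps/5}\rceil$. For a set $F$ with $|F|\le2M$, give a current pair $e$ the weight $\omega(e):=16/m+\one\{e\in F\}$. Give a tuple the product of the weights of its pairs. By repeated use of Lemma \ref{le:spread}, this weight bounds the probability that up to three distinct pairs are all links, given the record and $F\subseteq\mathcal L$. The definition of the norm gives
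\begin{align}\label{eq:weight}
\sum_x\omega(x)|\phi(x)|\le CM^2\|\phi\|.
\end{align}
Expand $(\Lambda|\phi|)^M$ and sum over its tuples one at a time, taking for $F$ the pairs in the earlier tuples. This bounds the $M$-th moment by $(CM^2\|\phi\|)^M$. Markov's inequality and a union bound prove the second assertion.

For the third we use the method of Khas'minskii \cite{Kha}. Let $\Sigma_s$ be the contribution of the $s$-th test, which is zero if that test fails. Let $\mathcal G_s$ be the record after this test. We claim that, for $|F|\le 2M$,
\begin{align}\label{eq:khas}
\bbE\Big[\sum_{s'\ge s}\Sigma_{s'}\,\Big|\,\mathcal G_s,\ F\subseteq\mathcal L\Big]\le CM^3b.
\end{align}
For the deck at any test, put $Y(p):=\sum_x\omega(x)\psi(x,p)$. Then $\sum_pY(p)\le CM^2b$ by \eqref{eq:weight}. This already bounds the term $s'=s$. Just before a later test at $p$, the conditional expectation of its contribution is at most $\omega\big((p,p+1)\big)Y(p)$. The function $Y$ changes only at shuffles and merges, hence fewer than $m$ times. Between changes each $p$ is tested at most once. So the parts $\frac{16}mY(p)$ add up to at most $CM^2b$. Each member of $F$ is tested at most once, so the remaining parts add up to at most $CM^3b$. This proves \eqref{eq:khas}.

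Now $(\Sigma')^M\le M!\sum_{s_1\le\cdots\le s_M}\Sigma_{s_1}\cdots\Sigma_{s_M}$. The product of the first $j$ factors is a sum of terms of the form $G\,\one\{F\subseteq\mathcal L\}$, where $G\ge0$ is $\mathcal G_{s_j}$-measurable and $|F|\le2j$. Applying \eqref{eq:khas} to the last index $M$ times gives $\bbE[(\Sigma')^M]\le(CM^4b)^M$. Markov's inequality completes the proof.
\end{proof}

\subsection{Restarting the window}

Put $d:=60L$. Call a round $t>L$ \emph{quiet} if $k_{t-L}-k_t\le d$ and the permutons of rounds $t-L+1,\ldots,t$ are good.

\begin{lemma}\label{le:quiet}
For every $t$ and every deck $\tau$ of size $k$,
\[
\bbP(t\text{ is quiet and }\tau_t=\tau)\le\frac{2n^{d(L+1)}}{k!}.
\]
\end{lemma}

\begin{proof}
Condition on $\tau_{t-L}$ and on the $L$ permutons. Represent each later block by its first card in $\tau_{t-L}$. There are at most $n^d$ choices for the $k$ cards that survive to $\tau_t$, and we fix one. Merges do not change the relative order of these cards.

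Consider a shuffle of $k'\le k+d$ cards with permuton $\mu$. Its pattern on a uniformly random set of $k$ positions has the law $Q_k^\mu$ of a $\mu$-shuffle of $k$ cards. Hence the law of its pattern on any given set of $k$ positions is at most $\binom{k'}kQ^\mu_k\le n^dQ_k^\mu$. Multiply these $L$ bounds and sum over the sequences of patterns that lead to $\tau$. Since the permutons are good, the result is at most $2n^{dL}/k!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:apriori}]
The number $N$ of closed links in a uniform deck of size $k\ge2$ has $\bbE[N]=\frac{k-1}k$ and $\bbE[N(N-1)]=\frac{k-2}k$. Bonferroni's inequality gives $\bbP(N\ge1)\ge\frac12$. By mixing, $L$ further rounds from any deck of size at least $2$ therefore contain a merge with probability at least $\frac13$. So the number of rounds with $2\le k_t\le m$ is dominated by $1+L\sum_{i\le m}G_i$, with independent geometric variables $G_i$ of mean $3$. With overwhelming probability it is at most $4Lm$ for all $k_*\le m\le n$. Part (a) follows.

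The factor $2n^{d(L+1)}$ is $\exp(n^{o(1)})$. By Lemma \ref{le:quiet} and the Markov property of the deck, the conclusions of Lemma \ref{le:window} hold with overwhelming probability for the window at round $1$ and, simultaneously, for the windows at all quiet rounds $t\le T$. We may also assume that any $L$ successive permutons in the first $n^2$ rounds are good.

The second half of such a window contains more than $m/(220L)$ disjoint stretches of $L$ rounds, each followed by another round of the window. One of them has at most $d$ merges, so the second half contains a quiet round. Start the next window there, and continue until round $T+1$ is covered. A window of initial size $m$ begins at least $m/201$ rounds before the next one. By the bound $4Lm$ above, each dyadic range of $m$ contributes $O(L)$ windows. There are thus $n^{o(1)}$ windows in all, and (b) and (c) follow.
\end{proof}

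\section{Asymptotics for a generic statistic}\label{sec:generic}

We now evaluate $\sum_{t\le T}\Lambda\phi(\tau_t)$ for an arbitrary function $\phi$ of one or two links.

\begin{definition}\label{def:generic}
Let $J_t(\phi)$ be the sum of $\phi(\partial_px)-\phi(x)$ over the merges of round $t$ and over the $r$-tuples $x$ of distinct links other than the merging link $(p,p+1)$. Put
\[
w:=\sum_{s=0}^{2L-1}K^s\phi,\qquad v:=Kw,\qquad D_t:=\Lambda w(\tau_{t+1})-\Lambda v(\sigma_t).
\]
\end{definition}

By the Cauchy--Schwarz inequality, $\sum_p|\phi(\partial_px)-\phi(x)|\le\sqrt k\,|\nabla\phi|(x)+C\phi^\sharp(x)$. Here the sum is over the $p$ for which $\partial_px$ is a state, and the last term accounts for marked $p$. Theorem \ref{th:apriori}(c) then gives
\begin{align}\label{eq:J}
\sum_{t\le T}|J_t(\phi)|\prec n^{1/2}\|\phi\|_1.
\end{align}

Since $\sigma_t$ has no closed link, $\Lambda v(\sigma_t)=\Lambda Pw(\sigma_t)=\bbE[\Lambda w(\tau_{t+1})\mid\tau_1,\ldots,\tau_t]$. So the variables $D_t\one\{t\le T\}$ are martingale differences. By Theorem \ref{th:apriori}, their maximum is $O_\prec(\|\phi\|)$. Their square function is $O_\prec(n^{1/2}\|\phi\|)$, and after division by $\|\phi\|$ its moments are polynomially bounded. Burkholder's inequality yields, for each fixed $M\ge 2$,
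\begin{align}\label{eq:Burk}
\Big(\bbE\Big|\sum_{t\le T}D_t\Big|^M\Big)^{1/M}\prec n^{1/2}\|\phi\|,\qquad\text{and hence}\qquad\sum_{t\le T}D_t\prec n^{1/2}\|\phi\|.
\end{align}

\begin{theorem}\label{th:generic}
We have
\begin{align}
\sum_{t\le T}\Lambda\phi(\tau_t)&=\sum_{t\le T}\Big(\langle K^L\phi\rangle_{k_t}+D_t+J_t(v)\Big)+O_\prec(\|\phi\|)\label{eq:identity}\\
&=\sum_{k=k_*}^n\frac{\langle K^L\phi\rangle_k}{\theta_k}+O_\prec(n^{1/2}\|\phi\|_1).\label{eq:generic}
\end{align}
\end{theorem}

\begin{proof}
The function $v$ vanishes on states containing a closed pair, so $\Lambda v(\sigma_t)=\Lambda v(\tau_t)+J_t(v)$. As $\phi=K^{2L}\phi+w-v$, we obtain
\[
\Lambda\phi(\tau_t)=\Lambda K^{2L}\phi(\tau_t)+\Lambda w(\tau_t)-\Lambda w(\tau_{t+1})+D_t+J_t(v).
\]
Summing over $t$ and using \eqref{eq:kill} and Theorem \ref{th:apriori}(a),(b) proves \eqref{eq:identity}. By \eqref{eq:J}, \eqref{eq:Burk} and Theorem \ref{th:smooth}, it follows that
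\begin{align}\label{eq:first-order}
\sum_{t\le T}\Lambda\phi(\tau_t)=\sum_{t\le T}\langle K^L\phi\rangle_{k_t}+O_\prec(n^{1/2}\|\phi\|_1).
\end{align}

Next let $\phi':=\zeta_k\one_A$ for some sequence $\zeta_k$. A merge in a deck of size $k$ discards a link of value $\zeta_k$, and $\Lambda\phi'(\sigma_t)=0$. Hence $\Lambda\phi'(\tau_t)+J_t(\phi')$ is the sum of $\zeta_k$ over $k_{t+1}<k\le k_t$. Also $0\le k_*-k_{T+1}\le\Lambda\one_A(\tau_T)\prec1$. Therefore
\begin{align}\label{eq:clock}
\sum_{t\le T}\big(\Lambda\phi'(\tau_t)+J_t(\phi')\big)=\sum_{k=k_*}^n\zeta_k+O_\prec(\|\phi'\|).
\end{align}
Take $\zeta_k=\langle K^L\phi\rangle_k/\theta_k$. Then $\langle K^L\phi'\rangle_k=\langle K^L\phi\rangle_k$, and $\|\phi'\|_1\prec\|\phi\|_1$ by Corollary \ref{coro:smooth}. Applying \eqref{eq:first-order} to both $\phi$ and $\phi'$, and then \eqref{eq:clock} and \eqref{eq:J}, gives \eqref{eq:generic}.
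\end{proof}

\section{Mean value}\label{sec:mean}

In this section and the next, $w$, $v$ and $D_t$ are as in Definition \ref{def:generic} for the function
\[
\phi:=\theta_k^{-1}\one_A,\qquad\text{and we put}\qquad u:=\phi+v=\sum_{s=0}^{2L}K^s\phi .
\]
By Theorem \ref{th:smooth} and Corollary \ref{coro:smooth}, each of $u$, $v$ and $w$ has $\|\cdot\|_2\prec1$. Since $\langle K^L\phi\rangle_k=1$, the relations \eqref{eq:identity} and \eqref{eq:clock} give
\begin{align}\label{eq:T}
T=\sum_{k=k_*}^n\frac1{\theta_k}-\sum_{t\le T}D_t-\sum_{t\le T}J_t(u)+O_\prec(1).
\end{align}
The bound $O_\prec(n^{1/2})$ that \eqref{eq:J} gives for the last sum is too weak for a central limit theorem. We show that this sum is deterministic up to a much smaller error, by writing it as a statistic of two links.

If $p$ lies in a gap of $e\in\Omega_k$ with $g$ positions, put
\[
\chi(e,p):=\min\{1,gn^{-1/2}\},\qquad\gamma(e,p):=\chi(e,p)\nabla_pu(e).
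\]
If $p$ is marked in $e$, put $\gamma(e,p):=0$. Define
\[
\Gamma(e,e'):=\begin{cases}\gamma(e,p),&\text{if $e'=(p,p+1)$ and $e\ne(y,y+1)$ for all $y\le p$},\\0,&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{le:Gamma}
We have $\|\Gamma\|_1\prec n^{-1/4}$ and
\begin{align}\label{eq:J-Gamma}
\sum_{t\le T}J_t(u)=\sum_{t\le T}\Lambda\Gamma(\tau_t)+O_\prec(n^{1/4}).
\end{align}
\end{lemma}

\begin{proof}
All $g$ positions of a gap give the same differences, so
\[
|\nabla_pu(e)|\le g^{-1/2}|\nabla u|(e),\qquad\Big(\sum_q|\nabla^2_{pq}u(e)|^2\Big)^{1/2}\le g^{-1/2}|\nabla^2u|(e).
\]
As $\chi g^{-1/2}\le n^{-1/4}$, we have $|\Gamma|\le n^{-1/4}|\nabla u|\otimes\one_A$. Thus $\|\Gamma\|\prec n^{-1/4}$.

The neighbors of marked positions contribute at most $C\Gamma^\sharp$ to $|\nabla\Gamma|$. Deleting any other unmarked position $q$ does not change which case of the definition of $\Gamma$ applies. Then $\nabla_q\Gamma(e,e')$ is either zero or equal to
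\[
\chi'\,\nabla^2_{pq}u(e)+(\chi'-\chi)\nabla_pu(e),
\]
where $\chi=\chi(e,p)$ and $\chi'$ is its value after the deletion. Here $0\le\chi-\chi'\le n^{-1/2}$, and $\chi'=\chi$ unless $q$ lies in the gap of $p$. The Euclidean norm over these $q$ is therefore at most $n^{-1/4}(|\nabla^2u|+|\nabla u|)\otimes\one_A$. This proves the first assertion.

At most $3\sqrt n$ unmarked positions have $\chi(e,p)<1$. Hence
\begin{align}\label{eq:cutoff}
\sum_{p\text{ unmarked}}\big(1-\chi(e,p)\big)|\nabla_pu(e)|\le Cn^{1/4}|\nabla u|(e).
\end{align}
It follows that $\sum_p|u(\partial_pe)-u(e)-\gamma(e,p)|\le Cn^{1/4}|\nabla u|(e)+Cu^\sharp(e)$. By Theorem \ref{th:apriori}(c),
\[
\sum_{t\le T}J_t(u)=\Sigma(\gamma)+O_\prec(n^{1/4}).
\]

Now follow $\Lambda\Gamma$ through a round. The merging link $(p,p+1)$ is always the first closed link of the deck. So the discarded tuples that have it in second place contribute $\sum_e\gamma(e,p)$, and those that have it in first place contribute zero. Since $\Lambda\Gamma(\sigma_t)=0$, we get
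\[
\Sigma(\gamma)=\sum_{t\le T}\big(\Lambda\Gamma(\tau_t)+J_t(\Gamma)\big).
\]
Finally, $\sum_{t\le T}J_t(\Gamma)\prec n^{1/4}$ by \eqref{eq:J} and the first assertion.
\end{proof}

\begin{theorem}\label{th:mean}
Let $c_k:=\langle K^L\Gamma\rangle_k$ and $a_n:=\sum_{k=k_*}^n(1-c_k)/\theta_k$. Then
\begin{align}\label{eq:X}
X_n=a_n-\sum_{t\le T}D_t+O_\prec(n^{1/4}),
\end{align}
and the error has $L^M$-norm at most $n^{1/4+o(1)}$ for each fixed $M$. In particular,
\begin{align}\label{eq:EX}
\bbE[X_n]=a_n+O_\prec(n^{1/4})=\sum_{k=2}^n\frac{h_k}k+O_\prec(n^{1/2}).
\end{align}
\end{theorem}

\begin{proof}
Lemma \ref{le:Gamma} and \eqref{eq:generic}, applied to $\Gamma$, give
\begin{align}\label{eq:J-final}
\sum_{t\le T}J_t(u)=\sum_{k=k_*}^n\frac{c_k}{\theta_k}+O_\prec(n^{1/4}).
\end{align}
With \eqref{eq:T} and $X_n-T\prec n^{1/4}$, this proves \eqref{eq:X}. All its terms have polynomially bounded moments, so the bound on the error also holds in every $L^M$-norm. Taking expectations gives the first equality in \eqref{eq:EX}. Comparing \eqref{eq:J-final} with \eqref{eq:J} shows that the deterministic sum $\sum_k c_k/\theta_k$ is $O_\prec(n^{1/2})$. The second equality now follows from \eqref{eq:theta} and $h_k\le2kL$.
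\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{Asymptotic relation for the variance}

Expanding the square gives
\[
D_t^2=\big(\Lambda w(\tau_{t+1})\big)^2-\big(\Lambda v(\sigma_t)\big)^2-2\Lambda v(\sigma_t)D_t.
\]
The last terms are martingale differences, and their sum is $O_\prec(n^{1/2})$ as in \eqref{eq:Burk}. By \eqref{eq:J} and Theorem \ref{th:apriori}(b), replacing $\tau_{t+1}$ and $\sigma_t$ by $\tau_t$ in the other terms changes their sum by $O_\prec(n^{1/2})$. Moreover,
\[
(\Lambda w)^2-(\Lambda v)^2=\Lambda(w^2-v^2)+\Lambda(w\otimes w-v\otimes v),
\]
and both functions on the right have $\|\cdot\|_1\prec1$ by the product rule. Theorem \ref{th:generic} therefore gives
\begin{align}\label{eq:QV}
\sum_{t\le T}D_t^2=b_n+O_\prec(n^{1/2}),\qquad b_n:=\sum_{k=k_*}^n\frac{s_k}{\theta_k},
\end{align}
where
\[
s_k:=\langle K^L(w^2-v^2)\rangle_k+\langle K^L(w\otimes w-v\otimes v)\rangle_k\prec1.
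\]

To evaluate $s_k$, shuffle $k$ cards $L$ times without merging. Let $\cR\subseteq\Omega_k$ be the set of final positions of those pairs of cards that were closed at none of the times $0,\ldots,L-1$. For a function $\psi$ of one pair, put $\bar\psi:=k^{-1}\sum_{e\in\cR}\psi(e)$, so that $\langle K^L\psi\rangle_k=\bbE[\bar\psi]$.

Call $e$ and $e'$ \emph{compatible} if their first coordinates differ, their second coordinates differ, and they are not reverses of each other. Two pairs are distinct links of a uniform deck with probability $1/(k(k-1))$ if they are compatible, and never otherwise. So for a function $\Psi$ of two pairs,
\begin{align}\label{eq:compatible}
\langle K^L\Psi\rangle_k=\frac1{k(k-1)}\,\bbE\Bigg[\sum_{\substack{e,e'\in\cR\\ \text{compatible}}}\Psi(e,e')\Bigg].
\end{align}
At any time a card has at most one neighbor on each side. Hence
\begin{align}\label{eq:rows}
\sum_zu(y,z)\prec1,\qquad\sum_yu(y,z)\prec1.
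\end{align}
The same holds for $v$ and $w$, which lie between $0$ and $u$.

\begin{lemma}\label{le:variance}
We have $s_k=\theta_k^{-1}+\bbE[\bar w^2-\bar v^2]+O_\prec(k^{-1})$ and $\bbE[\bar w^2-\bar v^2]\ge0$.
\end{lemma}

\begin{proof}
Let $\varrho:=K^{2L}\phi$, so that $w=\phi+v-\varrho$. We have $0\le\varrho\le v$, and $\varrho\prec k^{-1}$ by \eqref{eq:mix}. As $\phi v=0$, we get $w^2-v^2=\phi^2+\varrho^2-2v\varrho$. Thus the first term of $s_k$ is $\theta_k^{-1}+O_\prec(k^{-1})$. In the second term, \eqref{eq:rows} shows that adding the incompatible pairs to \eqref{eq:compatible} costs $O_\prec(k^{-1})$. This proves the formula.

Apply one more shuffle $\pi$, and let $\cR'$ be defined like $\cR$ from the last $L$ shuffles. Then $\pi(\cR\setminus A)\subseteq\cR'$. Since $v=Kw$ and $w\ge0$,
\[
0\le\bar v\le\bbE\Big[k^{-1}\sum_{e\in\cR'}w(e)\,\Big|\,\cR\Big].
\]
The sets $\cR'$ and $\cR$ have the same law, so Jensen's inequality gives $\bbE[\bar v^2]\le\bbE[\bar w^2]$.
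\end{proof}

\begin{proof}[Proof of Part (i)]
By Lemma \ref{le:variance} and \eqref{eq:theta},
\[
(1-o(1))\,n\le(1-o(1))\sum_{k=2}^n\frac{h_k^2}{k^2}\le b_n\le n^{1+o(1)}.
\]
We use the martingale central limit theorem in the following form \cite[Theorem 3.2]{HH}. If the largest difference in an array of martingales tends to $0$ in mean square, and the sum of the squared differences tends to $1$ in probability, then the martingales converge weakly to $Z$. By Theorem \ref{th:apriori} and \eqref{eq:QV}, this applies to $b_n^{-1/2}\sum_{t\le T}D_t$.

By \eqref{eq:QV} and Burkholder's inequality, every moment of this variable stays bounded. Theorem \ref{th:mean} now shows that $(X_n-a_n)/\sqrt{b_n}$ converges to $Z$ weakly and with all moments. In particular $\Var[X_n]\sim b_n$. Together with \eqref{eq:EX}, this proves Part (i).
\end{proof}

\subsection{Shuffles with rare returns}

Assume rare returns with exponent $\delta$, and put $\eta_k:=k^{-1/2-\delta}$. Follow a uniformly random pair without merges. At a given step it passes from closed to not closed with probability $\beta_k/k$, and it makes the opposite transition with the same probability. By mixing, it is closed at time $0$ and not at time $L$ with probability at least $1/(3k)$. Hence $\beta_k\ge1/(3L)$ for all $2\le k\le n$. Deleting one entry of a permutation changes the number of broken adjacencies by $O(1)$, so consistency gives $\Delta\beta_k=O(k^{-1})$.

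In our range of sizes $3L\le k^\delta$. So the probability that, by time $3L$, the pair is closed, then not closed, and then closed again is $O_\prec(\eta_k/k)$. It follows that $k\,\bbP(H=s)=\beta_k+O_\prec(\eta_k)$ for $1\le s\le2L$. Since $\theta_ku(e)$ is the probability that $e$ is closed by time $2L$, we obtain
\begin{gather}
\theta_k=\beta_k+O_\prec(\eta_k),\qquad\langle u\rangle_k=2L+\beta_k^{-1}+O_\prec(\eta_k),\label{eq:rare1}\\
\bbE\Big[\sum_{e\notin\cR\cup A}u(e)\Big]\prec k\eta_k.\label{eq:rare2}
\end{gather}

\begin{lemma}\label{le:ck}
We have $c_k\prec\eta_k+n^{1/4}k^{-1}$.
\end{lemma}

\begin{proof}
Use \eqref{eq:compatible} with $\Psi=\Gamma$. By \eqref{eq:cutoff}, replacing $\chi$ by $1$ costs $O_\prec(n^{1/4}k^{-1})$. For $e'=(p,p+1)\in\cR$, we are then summing $\nabla_pu(e)$ over the pairs $e$ that avoid $p$, with some pairs omitted. Without omissions, \eqref{eq:rows} and \eqref{eq:rare1} show that this sum is
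\[
(k-1)\langle u\rangle_{k-1}-k\langle u\rangle_k+O_\prec(1)\prec k\eta_k.
\]
It remains to show that the sum of $|\nabla_pu(e)|$ over all $p$ and all omitted $e$ has expectation $O_\prec(k^2\eta_k)$. An omitted pair is of one of three kinds.

First, $e$ may be incompatible with $e'$. Then its second coordinate is $p+1$, and such pairs contribute $O_\prec(1)$ for each $p$ by \eqref{eq:rows}.

Second, $e$ may be closed. There are fewer than $k$ such pairs, and for each of them $\nabla_pu(e)=\theta_{k-1}^{-1}-\theta_k^{-1}\prec\eta_k$.

Third, $e$ may lie outside $\cR\cup A$. Suppose that the gap of $p$ has $g$ positions. Let $e^+\in\Omega_{k+1}$ be obtained by adding one position to that gap. Then $u(e\setminus p)-2u(e)+u(e^+)$ is a second difference at $e^+$, shared by $g(g+1)$ ordered pairs of positions. As $u\ge0$, it follows that
\[
|\nabla_pu(e)|\le u(e)+g^{-1}|\nabla^2u|(e^+).
\]
By \eqref{eq:rare2}, the first terms contribute $O_\prec(k^2\eta_k)$ in expectation. Summed over all $p$ and $e$, the second terms contribute at most $CkN_2(u)\prec k$.
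\end{proof}

\begin{proof}[Proof of Part (ii)]
By Lemma \ref{le:ck} and \eqref{eq:rare1}, and since $\delta\le\frac14$, we have $a_n=\sum_{k=2}^n\beta_k^{-1}+O_\prec(n^{1/2-\delta})$. With \eqref{eq:EX} this gives the mean.

For the variance, \eqref{eq:kill-point} and $|\Omega_k\setminus\cR|\le Lk$ give $\bar\varrho=1+O_\prec(k^{-1})$. Therefore
\[
\bbE[\bar w^2-\bar v^2]=\bbE\big[(\bar\phi-1)^2\big]+2\,\bbE\big[\bar v(\bar\phi-1)\big]+O_\prec(k^{-1}).
\]
Here $\bbE[\bar\phi]=1$ and $0\le\bar\phi\le3L$. Also $\bbE|\bar v-\langle v\rangle_k|\prec\eta_k$ by \eqref{eq:rare2}. So the middle term is $O_\prec(\eta_k)$.

Let $B_k$ refer to the last of the $L$ shuffles. This shuffle creates $(k-1)B_k$ new closed pairs. They include the pairs in $\cR\cap A$, whose number is $k\theta_k\bar\phi$. By \eqref{eq:rare1}, the expected number of the others is $O_\prec(k\eta_k)$. Thus $\bbE|\bar\phi-B_k/\beta_k|\prec\eta_k$, and Lemma \ref{le:variance} gives
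\[
s_k=\frac1{\beta_k}+\frac{\Var[B_k]}{\beta_k^2}+O_\prec(\eta_k).
\]
Substituting this into $\Var[X_n]\sim b_n=\sum_ks_k/\theta_k$ completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Riffle shuffles and shelf shuffles}

In a \emph{pile shuffle}, each card is placed independently in pile $j$ with probability $\alpha_j$. Each pile has a sign, which says whether it keeps or reverses the order of its cards. The piles are then stacked in order. The probabilities and signs may be random, in which case they are redrawn for each shuffle. We assume that $\bbP(\max_j\alpha_j<1)>0$.

The inverses of pile shuffles with positive signs are the riffle shuffles with multinomial cuts. The Gilbert--Shannon--Reeds shuffle corresponds to $\alpha=(\frac12,\frac12)$; see \cite{BD}. Logarithmic mixing is classical for such shuffles \cite{BD,DFH}, and we include the short argument for the form that we need.

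\begin{theorem}\label{th:piles}
A pile shuffle and its inverse are consistent, have $t_k=O(\log k)$, and have the following properties.
\begin{enumerate}[label=\textbf{(\roman*)},leftmargin=*,itemsep=4pt]
\item If all signs are positive, they have rare returns with exponent $\frac15$. With $B:=1-\sum_j\alpha_j^2$, we have $\beta_k=\bbE[B]+O(k^{-1+o(1)})$ and $\Var[B_k]\to\Var[B]$.
\item Suppose that the probabilities and signs are deterministic, and let $q_\pm$ be the sum of $\alpha_j^2$ over the piles with sign $\pm$. Then
\[
\frac{k}{h_k}=1-q_+-\frac{q_-^2}{1-q_+}+O(k^{-1+o(1)}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Inversion transposes the permuton and reverses time for a uniformly random pair. It preserves $t_k$, $h_k$ and the law of $B_k$. It also preserves the probability of each pattern (closed, not closed, \ldots, not closed, closed). So we only treat pile shuffles. Divide $[0,1]$ into intervals of lengths $\alpha_j$. Take $U$ uniform, choose a pile independently, and let $V$ be the image of $U$ under the increasing or decreasing affine map onto the interval of that pile. The law of $(U,V)$ is the required permuton.

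A product of pile shuffles is a pile shuffle, whose probabilities and signs are products. After $O(\log k)$ shuffles, the largest pile probability $\alpha_*$ is at most $1/(4k^2)$ with probability at least $\frac12$. If all cards lie in different piles, the permutation is uniform. So each permutation has probability at least $(1-\binom k2\alpha_*)/k!$. A permutation and the pile sizes together determine the pile of each card. So each permutation has probability at most the complete homogeneous symmetric polynomial of degree $k$ in the pile probabilities, which is
\[
\frac1{k!}\sum_{\rho\in S_k}\ \prod_{\text{cycles $z$ of $\rho$}}\ \sum_j\alpha_j^{|z|}\le\frac1{k!}\prod_{i<k}(1+i\alpha_*).
\]
Hence $t_k=O(\log k)$.

Next we show, uniformly over all pile shuffles, that a uniformly chosen pair of neighbors has probability $O(k^{-1}\log^5k)$ of going to different piles and still ending as neighbors. Put $\xi:=k^{-1}\log^2k$. Except with probability $O(k^{-2})$, all spacings of the $U_i$ and of the $V_i$ are at most $\xi$. Consider two independent points $(U,V)$ and $(U',V')$, and condition on $(U,V)$ and $U'$. The piles whose intervals lie inside $[V-\xi,V+\xi]$ have total probability at most $2\xi$. At most two other intervals meet this set. If such an interval does not contain $V$ and yields $|V'-V|\le\xi$, then $V'$ is within $\xi$ of one of its endpoints. Its length is then at most $\min\{1,\xi/\min(U',1-U')\}$. Integrating gives
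\[
\bbP\big(|U-U'|\le\xi,\ |V-V'|\le\xi,\ \text{different piles}\big)=O(\xi^2\log k).
\]
Summing over pairs of points and dividing by $k-1$ proves the claim.

Neighbors that go to the same pile remain neighbors. Applying the claim to products of at most $k^{1/5}$ shuffles therefore gives rare returns in (i). It also gives $\bbE[B_k\mid\mu]=B+O(k^{-1}\log^5k)$. Resampling one point changes $B_k$ by $O(k^{-1})$, so $\Var[B_k\mid\mu]=O(k^{-1})$ by the Efron--Stein inequality. This proves (i).

For (ii), take $n=k$. By stationarity, $k\,\bbP(H=L)$ is the probability that a uniformly chosen closed pair is closed at none of the times $1,\ldots,L$. By the claim, up to an error $O(k^{-1+o(1)})$ a return requires the two cards to use the same pile at every step. A first return of this kind uses either one positive pile, or two negative piles with only positive piles between them. The total probability of this is $q_++q_-^2\sum_{i=0}^{L-2}q_+^i$. Now use $L\ge\log^2k$ and \eqref{eq:theta}.
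\end{proof}

\begin{example}
For a riffle shuffle whose cut is binomial with parameter $\alpha\in(0,1)$, put $\beta:=2\alpha(1-\alpha)$. Then $(\beta X_n-n)/\sqrt n\stackrel{w}{\longrightarrow}Z$. A cut that is uniform on $\{0,\ldots,k\}$ corresponds to taking $\alpha$ uniform on $[0,1]$. In that case $\bbE[B]=\frac13$ and $\Var[B]=\frac1{45}$, so $(X_n-3n)/\sqrt{48n/5}\stackrel{w}{\longrightarrow}Z$.
\end{example}

\begin{example}
The casino machine with $d$ shelves studied in \cite{DFH} is a pile shuffle with $2d$ equally likely piles of alternating signs. For this machine $X_n$ is asymptotically normal, and $\bbE[X_n]=\frac{4d-1}{4d-2}\,n+O(n^{1/2+\veps})$.
\end{example}

\subsection{Permutons with a uniform component}

\begin{theorem}\label{th:density}
Let $\mu$ be a deterministic permuton that dominates $\alpha$ times Lebesgue measure, where $\alpha>0$. Then $t_k=O(\log k)$, so Theorem \ref{th:main}(i) applies. If in addition $\mu$ has a bounded density, then \eqref{eq:CJS} holds.
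\end{theorem}

\begin{proof}
Each $t_k$ is finite, because $Q_k\ge\alpha^k/k!$. For large $k$ we use the Fourier method of Diaconis and Shahshahani \cite{DS}. Draw each point from Lebesgue measure with probability $\alpha$, and otherwise from the remaining permuton. The set $I$ of positions that receive a Lebesgue point contains each position independently with probability $\alpha$. Given $I$, the law of $\pi$ is unchanged if we first permute $I$ uniformly.

In the irreducible unitary representation of shape $\lambda$, let $\Pi_I$ be the projection onto the vectors fixed by all permutations of $I$. For every vector $f$ we then have $|\widehat Q_k(\lambda)f|^2\le\bbE\big[|\Pi_If|^2\big]$. By Schur's lemma, $\bbE[\Pi_I]$ is a scalar $z_\lambda$, so $\widehat Q_k(\lambda)$ has operator norm at most $z_\lambda^{1/2}$. By the branching rule, $z_\lambda$ is the probability that $1,\ldots,|I|$ lie in the first row of an independent uniform standard tableau of shape $\lambda$.

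Let $j:=k-\lambda_1\ge1$, and remove the entries of this tableau in decreasing order. Suppose that $N$ boxes remain, of which $i<N/2$ are below the first row. By the hook length formula, the next box is in the first row with probability $N^{-1}\prod \mathfrak h/(\mathfrak h-1)$, the product being over the hook lengths $\mathfrak h>1$ of that row. The columns beyond the $i$-th alone contribute a factor $N-2i$. So the next box is below the first row with probability at most $2i/N$. This bound is trivial if $i\ge N/2$.

While $N>\alpha k/2$, this probability is at most $4i/(\alpha k)$. For $i\le j_0:=\min\{j,\lfloor\alpha k/8\rfloor\}$, the times spent with $i$ lower boxes thus dominate independent exponential variables with rates $8i/(\alpha k)$. The sum of these variables has the law of the maximum of $j_0$ independent exponential variables with rate $8/(\alpha k)$. Therefore
\[
z_\lambda\le\big(1-e^{-8/\alpha}\big)^{j_0}+\bbP(|I|<\alpha k/2)\le e^{-cj}.
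\]
The squared dimensions of the shapes with $\lambda_1=k-j$ add up to at most $k^{2j}$. By Fourier inversion, $|k!\,Q_k^{*s}(\pi)-1|\le\sum_{j\ge1}k^{2j}e^{-cjs/2}$ for every $\pi$. Hence $t_k=O(\log k)$.

Finally, suppose that the density is at most $C$. Given all the $U_i$, the $V_i$ are independent with densities between $\alpha$ and $C$. So any given pair is closed after one shuffle with probability at most $C\int_0^1(1-\alpha y)^{k-2}\,dy=O(k^{-1})$. Thus the shuffle has rare returns with exponent $\frac14$, while $\beta_k=1-O(k^{-1})$ and $\Var[B_k]\to0$. Theorem \ref{th:main} now gives \eqref{eq:CJS}.
\end{proof}

\end{document}
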